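\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}_1(\R)}
\newcommand\eps{\varepsilon}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of well-posedness and propagation of chaos for locally Lipschitz McKean--Vlasov equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Erny's theorems on strong well-posedness and propagation of chaos for McKean--Vlasov equations with jumps and locally Lipschitz coefficients, under the original hypotheses. The growth condition forces the jumps never to increase $1\vee|X|$, so exponential moments follow from a pathwise bound. A single $L^1$ inequality then yields uniqueness, existence and the mean field limit. The solution is built on the given probability space, without tightness, martingale representation or the Yamada--Watanabe theorem.
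\end{abstract}

\section{Introduction}

This paper gives a direct proof of the two main results of \citet{erny}. The first is the strong well-posedness of
\[
dX_t=b(X_t,\mu_t)dt+\sigma(X_t,\mu_t)dW_t+\int_{\R_+\times E}\Phi(X_{t-},\mu_{t-},u)\ind{z\le f(X_{t-},\mu_{t-})}d\pi(t,z,u),
\]
where $\mu_t$ is the law of $X_t$. The Lipschitz constants of the drift and of the jump term may grow linearly with the state and with a moment of the measure. The second is the convergence of the associated particle systems with simultaneous jumps.

For globally Lipschitz coefficients, see \citet{sznitman} for diffusions, \citet{graham} for equations with jumps, and \citet{adf} for simultaneous jumps. Locally Lipschitz or locally monotone equations without jumps are studied by \citet{bcc}, \citet{ghm} and \citet{hhl}. Existence is often obtained by compactness, as in the recent work of \citet{liuliu}. It can also be obtained from Euler-type approximations, as in \citet{li}, \citet{lggy} and, with L\'evy noise, \citet{chao}. These last three papers impose quadratic conditions on the increments of the coefficients. Such conditions fail for a state-dependent jump rate, because $\int|\ind{z\le f(x)}-\ind{z\le f(y)}|^2dz=|f(x)-f(y)|$. We know of no proof other than Erny's under the hypotheses considered here.

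Erny's proof of well-posedness obtains exponential moments by estimating every polynomial moment and summing a series. It then shows that a Picard scheme is tight and that consecutive iterates are close along a subsequence. The limit is identified through its semimartingale characteristics, the noises are recovered by representation theorems, and a Yamada--Watanabe theorem gives a strong solution. We replace these steps by three observations.
\begin{enumerate}
\item Letting the exponent tend to infinity in the growth condition shows that no jump increases $1\vee|X|$. The jumps can therefore be dropped from the a priori estimate.
\item Because of the linear growth, the local Lipschitz constant can be made to depend on only one of the two states being compared. In particular, no exponential moment of the particle system is needed.
\item The estimate that gives uniqueness also compares approximate solutions. Truncated equations, which the same estimate solves by contraction, thus produce a Cauchy sequence.
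\end{enumerate}
Propagation of chaos follows from that estimate once more, applied up to a stopping time that bounds a moment of the empirical measure.

Several ingredients are borrowed. The norm $\E\sup_t|X_t|$ comes from \citet{graham} and is also Erny's. Cutting at a level $R$, bounding the remainder by exponential moments and optimizing in $R$ is the method of \citet{bcc} and of Erny's uniqueness proof. Truncating the state together with its law is a known device (see \citealp{hhl}), and pathwise a priori bounds appear for additive continuous noise in \citet{ghm}. The synchronous coupling is that of \citet{sznitman}, and simultaneous jumps are compensated as in \citet{adf} and \citet{erny}. No result of these papers is used in the proofs.

\medskip
\noindent{\bf Organization.} Well-posedness is proved in Section~\ref{sec:wp} and propagation of chaos in Section~\ref{sec:chaos}. The Appendix contains an elementary case of Osgood's lemma and the construction of the particle system.

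\subsection{Notation}

\begin{itemize}
\item The filtered probability space satisfies the usual conditions. Brownian motions and Poisson measures are independent and are taken with respect to its filtration. Initial conditions are $\mathcal F_0$-measurable, and all coefficients are measurable.
\item $\cL(X)$ is the law of $X$. The set $\cP$ of laws with a finite first moment carries the Wasserstein distance $W_1$, and $M_p(m)=\int|x|^pdm(x)$.
\item The horizon $T>0$ is arbitrary. We write $X^*_t=\sup_{s\le t}|X_s|$ and $\|X\|_t=\E X^*_t$. The adapted c\`adl\`ag processes on $[0,T]$ with $\|X\|_T<\infty$ form a Banach space $\cS$.
\item For $K\ge1$, let $\cS_K=\{X\in\cS:\E\exp(X_T^*/K)\le K\}$. This set is closed by Fatou's lemma. Every moment of $X_T^*$ is bounded on it and, since $x^+\le Ke^{x/K}$,
\begin{equation}\label{tail}
\E(X_T^*-R)^+\le K^2e^{-R/K},\qquad X\in\cS_K.
\end{equation}
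\item $c_n(x)=(-n)\vee(x\wedge n)$ for $n\in\N^*=\{1,2,\dots\}$, and $c_\infty(x)=x$.
\item The constant $C$ may vary between occurrences. It depends only on $T$, on the bounds in the assumptions and on its subscripts.
\end{itemize}

Besides It\^o's formula, the compensation formula and Doob's $L^2$ inequality, we use three standard inequalities \citep{ry}. A continuous local martingale $U$ with $U_0=0$ satisfies $\E U_T^*\le C\,\E\langle U\rangle_T^{1/2}$ (Burkholder--Davis--Gundy). If $\langle U\rangle_T\le c$, then $\PP(U_T^*\ge r)\le2e^{-r^2/(2c)}$. A non-negative c\`adl\`ag supermartingale $V$ satisfies $\PP(V_T^*\ge r)\le\E V_0/r$.

\section{Well-posedness of McKean--Vlasov equations}\label{sec:wp}

Let $(E,\mathcal E,\rho)$ be a $\sigma$-finite measure space. On $\R_+\times E$, write $w=(z,u)$ and $d\lambda(w)=dz\,d\rho(u)$. Let $W$ be a real Brownian motion and $\pi$ a Poisson measure with intensity $dt\,d\lambda(w)$. Given $\Phi$ and $f\ge0$, put
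\[
g(x,m,w)=\Phi(x,m,u)\ind{z\le f(x,m)}.
\]
The equation is then
\begin{equation}\label{mv}
dX_t=b(X_t,\mu_t)dt+\sigma(X_t,\mu_t)dW_t+\int g(X_{t-},\mu_{t-},w)\,d\pi(t,w),\qquad\mu_t=\cL(X_t),\quad X_0=\xi.
\end{equation}
For $x,x'\in\R$ and $m,m'\in\cP$, we abbreviate
\[
d=|x-x'|+W_1(m,m'),\qquad
\delta=|b(x,m)-b(x',m')|+\int|g(x,m,w)-g(x',m',w)|\,d\lambda(w).
\]
The hypotheses are those of \citet{erny}, with one constant $L$ throughout.

\begin{assu}\label{growth}\leavevmode
\begin{enumerate}
\item For all $x,m$ and all $p\in\N^*$, we have $|b(x,m)|\le L(1+|x|)$, $|\sigma(x,m)|\le L$ and
\[
\int_E|(x+\Phi(x,m,u))^p-x^p|\,f(x,m)\,d\rho(u)\le Lp\,(1+|x|^p).
\]
\item $\E e^{a|\xi|}<\infty$ for some $a>0$.
\end{enumerate}
\end{assu}

\begin{assu}\label{lip}
For some $k_0\in\N$ and all $x,x',m,m'$,
\[
\delta\le L\big(1+|x|+|x'|+M_{k_0}(m)+M_{k_0}(m')\big)\,d,\qquad|\sigma(x,m)-\sigma(x',m')|\le Ld.
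\]
\end{assu}

\begin{thm}\label{thm:wp}
If Assumptions~\ref{growth} and~\ref{lip} hold, then \eqref{mv} has a strong solution on $\R_+$, and this solution is pathwise unique.
\end{thm}

We first extract what is needed from the hypotheses on $b$ and $g$. Put $k=k_0\vee1$ and $\Lambda=1+M_k(m)+M_k(m')$.

\begin{lem}\label{lem:coef}
For all $x,x',m,m'$ and all $R\ge1$,
\begin{gather}
|b(x,m)|+\int|g(x,m,w)|\,d\lambda(w)\le C\big(1+|x|+M_1(m)\big),\tag{P1}\label{P1}\\
|x+g(x,m,w)|\le1\vee|x|\quad\text{for $\lambda$-almost every }w,\tag{P2}\label{P2}\\
\delta\le C\Lambda\Big(Rd+(|x'|-R)^++\int(|y|-R)^+dm'(y)\Big).\tag{P3}\label{P3}
\end{gather}
\end{lem}

We prove this without the term $M_1(m)$ in \eqref{P1} and without the integral in \eqref{P3}. These two terms are kept in the statement so that the rest of the section also covers the limit equation of Section~\ref{sec:chaos}.

\begin{proof}
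Property \eqref{P1} is Assumption~\ref{growth} with $p=1$. Next, let $r=1\vee|x|$. For every $p$,
\[
\int\frac{|(x+g(x,m,w))^p-x^p|}{p\,r^p}\,d\lambda(w)\le2L.
\]
Where $|x+g|>r$, the integrand tends to infinity with $p$. Fatou's lemma gives \eqref{P2}.

If $d\le1$, then $|x|\le1+|x'|$, and Assumption~\ref{lip} gives $\delta\le C\Lambda(1+|x'|)d$. If $d>1$, linear growth gives $\delta\le C(1+|x|+|x'|)\le C(d+|x'|)$. In both cases
\[
\delta\le C\Lambda\big(d+|x'|(d\wedge1)\big).
\]
Since $|x'|(d\wedge1)\le Rd+(|x'|-R)^+$, this proves \eqref{P3}.
\end{proof}

For adapted c\`adl\`ag processes $X$ and $\mu$ with values in $\R$ and $\cP$, set
\[
I(X,\mu)_t=\int_0^tb(X_s,\mu_s)ds+\int_0^t\sigma(X_s,\mu_s)dW_s+\int_0^t\!\!\int g(X_{s-},\mu_{s-},w)\,d\pi(s,w).
\]
If $X\in\cS$, the flow $\mu_s=\cL(X_s)$ is c\`adl\`ag by dominated convergence, and for this choice of $\mu$ we write $I(X)$. By \eqref{P1} and the bound on $\sigma$, the map $I$ sends $\cS$ into $\cS$. We consider the equations
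\begin{equation}\label{trunc}
X=\xi+I(c_n(X)),\qquad n\in\N^*\cup\{\infty\}.
\end{equation}
The case $n=\infty$ is \eqref{mv}.

\subsection{A priori estimates}

\begin{lem}\label{lem:apriori}
There is a constant $K$, independent of $n$, such that every solution $X\in\cS$ of \eqref{trunc} lies in $\cS_K$. Under Assumption~\ref{growth}, every solution of \eqref{mv} lies in $\cS_K$, even if it is not assumed to be in $\cS$.
\end{lem}

\begin{proof}
Let $\varphi$ be the convolution of $2\vee|x|$ with a smooth even probability density supported in $[-1,1]$. This function is even, convex and constant on $[-1,1]$. Its first two derivatives are bounded, and $2\vee|x|\le\varphi(x)\le3+|x|$. By \eqref{P2}, for $\lambda$-almost every $w$,
\[
|x+g(c_n(x),m,w)|\le|x-c_n(x)|+\big(1\vee|c_n(x)|\big)=1\vee|x|.
\]
By the compensation formula, almost surely no jump of $X$ increases $\varphi(X)$. It\^o's formula and \eqref{P1} therefore give
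\begin{equation}\label{ito}
\varphi(X_t)\le\varphi(\xi)+C\int_0^t\big(\varphi(X_s)+\E\varphi(X_s)\big)ds+U_t,
\end{equation}
where $U$ is a continuous martingale with $U_0=0$ and $\langle U\rangle_T\le C$. Gr\"onwall's lemma, applied to the expectation of \eqref{ito}, gives $\E\varphi(X_t)\le C$. Applied to \eqref{ito} path by path, it then gives
\[
X_T^*\le C\,(1+|\xi|+U_T^*).
\]
The first claim follows, since $\xi$ has an exponential moment and $U_T^*$ has Gaussian tails. Under Assumption~\ref{growth}, the term $\E\varphi(X_s)$ is absent from \eqref{ito}. Only the pathwise step is then needed, and it requires no integrability of $X$.
\end{proof}

\subsection{Stability and pathwise uniqueness}

The next lemma is the main estimate. The stopping time and the error $\eta$ will only be used in Section~\ref{sec:chaos}.

\begin{lem}\label{lem:main}
Let $X,Y\in\cS$, let $\mu$ be an adapted c\`adl\`ag $\cP$-valued process, and let $\tau$ be a stopping time. Suppose that, for $s\le T$ with $s<\tau$,
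\[
M_k(\mu_s)\vee\E|Y_s|^k\le\kappa,\qquad|X_s-Y_s|+W_1(\mu_s,\cL(Y_s))\le D_s+\eta_s.
\]
Here $\kappa$ is a constant, $D\ge0$ is a non-decreasing process, and the process $\eta\ge0$ satisfies $\E\eta_s^2\le\eps^2$ for $s\le T$. Then, for all $t\le T$ and $R\ge1$,
\[
\E\big(I(X,\mu)-I(Y)\big)^*_{t\wedge\tau}\le\frac14\E D_t+C_\kappa\Big(R\eps+R\int_0^t\E D_s\,ds+\E(Y_T^*-R)^+\Big).
\]
\end{lem}

\begin{proof}
By the compensation formula and \eqref{P3}, the drift and the jumps together contribute at most
\[
C(1+2\kappa)\int_0^t\big(R\,\E D_s+R\eps+2\E(|Y_s|-R)^+\big)ds.
\]
By the Burkholder--Davis--Gundy inequality, the Brownian integral contributes at most
\[
C\,\E\Big(\int_0^t(D_s+\eta_s)^2ds\Big)^{1/2}\le C\,\E\Big(D_t\int_0^tD_s\,ds\Big)^{1/2}+C\eps\le\frac14\E D_t+C^2\int_0^t\E D_s\,ds+C\eps.\qedhere
\]
\end{proof}

Take $\mu_s=\cL(X_s)$, $\tau=\infty$, $\eta=0$ and $D_s=(X-Y)_s^*+\|X-Y\|_s$. If $\E|X_s|^k$ and $\E|Y_s|^k$ are at most $\kappa$ on $[0,T]$, we obtain
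\begin{equation}\label{key}
\|I(X)-I(Y)\|_t\le\frac12\|X-Y\|_t+C_\kappa R\int_0^t\|X-Y\|_s\,ds+C_\kappa\E(Y_T^*-R)^+.
\end{equation}

\begin{prop}\label{prop:stab}
For each $K\ge1$ there is $\gamma>0$ such that, for all $X,Y\in\cS_K$,
\[
\|X-Y\|_T\le C_K\big\|(X-I(X))-(Y-I(Y))\big\|_T^\gamma.
\]
In particular, \eqref{mv} has at most one solution in $\cS$.
\end{prop}

\begin{proof}
Let $\eps$ be the norm on the right, and let $\beta(t)=\|X-Y\|_t\le C_K$. By \eqref{key} and \eqref{tail},
\[
\beta(t)\le2\eps+C_KR\int_0^t\beta(s)ds+C_Ke^{-R/K},\qquad t\le T,\ R\ge1.
\]
Replace $R$ by $KR$ and apply Lemma~\ref{lem:osgood}. Two solutions in $\cS$ belong to a common $\cS_K$ by Lemma~\ref{lem:apriori}, and for them $\eps=0$.
\end{proof}

\subsection{Existence of a strong solution}

\begin{prop}\label{prop:exist}
Equation \eqref{mv} has a solution in $\cS$.
\end{prop}

\begin{proof}
{\it Step 1.} Fix $n\in\N^*$ and $X,Y\in\cS$. Apply \eqref{key} to $c_n(X)$ and $c_n(Y)$, with $\kappa=n^k$ and $R=n$. The last term vanishes and $c_n$ is $1$-Lipschitz, so
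\[
\|I(c_n(X))-I(c_n(Y))\|_t\le\frac12\|X-Y\|_t+C_n\int_0^t\|X-Y\|_s\,ds.
\]
Thus $X\mapsto\xi+I(c_n(X))$ is a contraction of ratio $3/4$ for the equivalent norm $\sup_{t\le T}e^{-4C_nt}\|X\|_t$ on $\cS$. Let $X^n$ be its fixed point.

{\it Step 2.} By Lemma~\ref{lem:apriori}, all the processes $X^n$, and hence all the $Y^n=c_n(X^n)$, lie in the same $\cS_K$. By \eqref{tail},
\[
\|Y^n-I(Y^n)-\xi\|_T=\|Y^n-X^n\|_T=\E\big((X^n)_T^*-n\big)^+\longrightarrow0.
\]
Proposition~\ref{prop:stab} shows that $(Y^n)$ is a Cauchy sequence. Let $Y\in\cS_K$ be its limit. Letting $n\to\infty$ and then $R\to\infty$ in \eqref{key} gives $I(Y^n)\to I(Y)$ in $\cS$. Hence $Y=\xi+I(Y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wp}}

Lemma~\ref{lem:apriori} and Proposition~\ref{prop:stab} give pathwise uniqueness on every interval $[0,T]$. The solutions provided by Proposition~\ref{prop:exist} for $T=1,2,\dots$ are therefore consistent, and define a solution on $\R_+$. They are obtained from the constant process $\xi$ by iterating the maps of Step~1 and taking limits. So the solution is adapted to the augmented filtration of $(\xi,W,\pi)$, and its law is determined by that of $\xi$.\qed

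\section{Propagation of chaos}\label{sec:chaos}

Let $F$ be a measurable space and $\nu$ a $\sigma$-finite measure on $F^{\N^*}$ that is invariant under finite permutations of the coordinates. We now take $(E,\rho)=(F^{\N^*},\nu)$ and write $w=(z,v)$. Given independent copies $(W^i,\pi^i)$ of $(W,\pi)$, the particle system is
\begin{align}
dX^{N,i}_t={}&b(X^{N,i}_t,\mu^N_t)dt+\sigma(X^{N,i}_t,\mu^N_t)dW^i_t+\int\Psi(X^{N,i}_{t-},\mu^N_{t-},v^i)\ind{z\le f(X^{N,i}_{t-},\mu^N_{t-})}d\pi^i(t,z,v)\notag\\
&+\frac1N\sum_{j\ne i}\int\Theta(X^{N,j}_{t-},X^{N,i}_{t-},\mu^N_{t-},v^j,v^i)\ind{z\le f(X^{N,j}_{t-},\mu^N_{t-})}d\pi^j(t,z,v),\label{particles}
\end{align}
for $1\le i\le N$, where $\mu^N_t$ is the empirical measure of $X^{N,1}_t,\dots,X^{N,N}_t$. Put
\begin{gather*}
h(y,x,m,w)=\Theta(y,x,m,v^1,v^2)\ind{z\le f(y,m)},\qquad\theta(y,x,m)=\int h(y,x,m,w)\,d\lambda(w),\\
B(x,m)=b(x,m)+\int\theta(y,x,m)\,dm(y).
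\end{gather*}
With $\bar\mu_t=\cL(\bar X^i_t)$, the limit system is
\begin{equation}\label{limit}
d\bar X^i_t=B(\bar X^i_t,\bar\mu_t)dt+\sigma(\bar X^i_t,\bar\mu_t)dW^i_t+\int\Psi(\bar X^i_{t-},\bar\mu_{t-},v^i)\ind{z\le f(\bar X^i_{t-},\bar\mu_{t-})}d\pi^i(t,z,v).
\end{equation}
The hypotheses are again those of \citet{erny}.

\begin{assu}\label{chaos}\leavevmode
\begin{enumerate}
\item The coefficients $b,\sigma,f$ and $\Phi(x,m,v)=\Psi(x,m,v^1)$ satisfy Assumptions~\ref{growth} and~\ref{lip}.
\item For all values of the arguments, all $p\in\N^*$ and all $0<\alpha\le1$,
\begin{equation}\label{hgrowth}
\int|(x+\alpha h(y,x,m,w))^p-x^p|\,d\lambda(w)\le L\alpha p\,(1+|x|^p+|y|^p)
\end{equation}
and
\begin{multline*}
\int|h(y,x,m,w)-h(y',x',m',w)|\,d\lambda(w)\\
\le L\big(1+|x|+|x'|+|y|+|y'|+M_{k_0}(m)+M_{k_0}(m')\big)\big(d+|y-y'|\big).
\end{multline*}
\item Each of the families $(X_0^{N,i})_{i\le N}$ and $(\bar X^i_0)_{i\ge1}$ is i.i.d. For some $a>0$, both $\sup_N\E e^{a|X_0^{N,1}|}$ and $\E e^{a|\bar X_0^1|}$ are finite.
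\end{enumerate}
\end{assu}

Use \eqref{hgrowth} with $\alpha=1$ and $p=1,2$, together with $h^2=((x+h)^2-x^2)-2xh$. This gives
\begin{equation}\label{h12}
\int|h|\,d\lambda\le C(1+|x|+|y|),\qquad\int h^2d\lambda\le C(1+x^2+y^2).
\end{equation}

Theorem~\ref{thm:wp} does not apply literally to \eqref{limit}. For example, if $\Theta=y-x$, $f=1$ and $\nu$ is a probability measure, then $B$ violates Assumption~\ref{growth}. This is the reason for the extra terms in Lemma~\ref{lem:coef}.

\begin{lem}
Under Assumption~\ref{chaos}, properties \eqref{P1}--\eqref{P3} hold with $B$ in place of $b$.
\end{lem}

\begin{proof}
Property \eqref{P1} follows from \eqref{h12}, and \eqref{P2} does not involve the drift. Let $\tilde d=d+|y-y'|$. As in Lemma~\ref{lem:coef}, we use the local Lipschitz bound if $\tilde d\le1$ and the growth bound \eqref{h12} if $\tilde d>1$. We get
\begin{align*}
|\theta(y,x,m)-\theta(y',x',m')|&\le C\Lambda\big(\tilde d+(|x'|+|y'|)(\tilde d\wedge1)\big)\\
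&\le C\Lambda\big(R\tilde d+(|x'|-R)^++(|y'|-R)^+\big).
\end{align*}
Integrating in $(y,y')$ against an optimal coupling of $m$ and $m'$ gives \eqref{P3}.
\end{proof}

The arguments of Section~\ref{sec:wp} therefore apply. Equation \eqref{limit} has exactly one solution $\bar X^i$ that belongs to $\cS$ for every $T$. These solutions are strong, they are i.i.d.\ (by the symmetry of $\nu$), and on $[0,T]$ they lie in some $\cS_K$. The system \eqref{particles} is an ordinary SDE in $\R^N$, whose well-posedness is checked in Section~\ref{sec:particles}.

\begin{thm}\label{thm:chaos}
Let Assumption~\ref{chaos} hold, and put $\eps_0^N=\E|X_0^{N,1}-\bar X_0^1|$. For every $T>0$ there are $C,\gamma>0$ such that, for all $N$,
\[
\E\sup_{t\le T}|X_t^{N,1}-\bar X_t^1|\le C\big(\eps_0^N+N^{-1/2}\big)^\gamma.
\]
If $\eps_0^N\to0$, then for every $l\ge1$ the law of $(X^{N,1},\dots,X^{N,l})$ converges weakly to $\cL(\bar X^1)^{\otimes l}$, for the topology of locally uniform convergence.
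\end{thm}

For the particles, polynomial moments are enough.

\begin{lem}\label{lem:moments}
For every $q\ge1$, we have $\sup_N\max_{i\le N}\E\sup_{t\le T}|X^{N,i}_t|^q<\infty$.
\end{lem}

\begin{proof}
Fix an even integer $p>q$. Let $\mathcal A$ be the generator of $X^N=(X^{N,i})_{i\le N}$, and let $V_i(x)=1+x_i^p+N^{-1}\sum_jx_j^p$. Assumption~\ref{growth} and \eqref{hgrowth} with $\alpha=1/N$ give $\mathcal A(x_i^p)\le C_pV_i$. Averaging over $i$ bounds the last term of $V_i$ in the same way, so $\mathcal AV_i\le C_pV_i$. By It\^o's formula, $e^{-C_pt}V_i(X^N_t)$ is a non-negative local supermartingale, hence a supermartingale. Its initial mean is bounded in $N$. Thus $\PP((X^{N,i})_T^*\ge r)\le C_pr^{-p}$, which suffices since $p>q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Put $\eps=\eps_0^N+N^{-1/2}$, which is bounded in $N$. In Steps 1--3 we suppose that $\E|X_0^{N,i}-\bar X_0^i|=\eps_0^N$ for all $i\le N$. Step~4 removes this restriction.

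{\it Step 1. Two error terms.} Let $I^i$ be the map $I$ built from the coefficients and noises of \eqref{limit}. Then
\[
\bar X^i=\bar X_0^i+I^i(\bar X^i),\qquad X^{N,i}=X_0^{N,i}+I^i(X^{N,i},\mu^N)+G^i.
\]
By the symmetry of $\nu$, the process $G^i$ is the compensated version of the last term of \eqref{particles}, minus $N^{-1}\int_0^\cdot\theta(X_s^{N,i},X_s^{N,i},\mu_s^N)ds$. The $N-1$ compensated integrals are orthogonal martingales. Doob's inequality, \eqref{h12} and Lemma~\ref{lem:moments} thus give $\|G^i\|_T\le CN^{-1/2}$.

Let $\eta_s$ be the $W_1$ distance between $\bar\mu_s$ and the empirical measure of $\bar X_s^1,\dots,\bar X_s^N$. If $H$ and $H_N$ are their distribution functions, then $\eta_s=\int|H_N-H|\,dx$. By a classical use of Minkowski's inequality (see \citealp{bl}),
\[
(\E\eta_s^2)^{1/2}\le N^{-1/2}\int_\R\sqrt{H(x)(1-H(x))}\,dx\le CN^{-1/2},
\]
where the last bound holds because $H(x)(1-H(x))\le Ke^{-|x|/K}$.

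{\it Step 2. The estimate up to a stopping time.} Let $Z_j=\sup_{s\le T}|\bar X_s^j|^k$ and $\kappa=1+\E Z_1$. Define
\[
\tau=\inf\{t\ge0:M_k(\mu_t^N)>\kappa\},\qquad\Delta_t^j=(X^{N,j}-\bar X^j)^*_{t\wedge\tau},\qquad\beta(t)=\max_{j\le N}\E\Delta_t^j.
\]
By Lemma~\ref{lem:moments}, $\beta\le C$. For $s<\tau$,
\[
|X_s^{N,i}-\bar X_s^i|+W_1(\mu_s^N,\bar\mu_s)\le D_s+\eta_s,\qquad\text{where }D_s=\Delta_s^i+\frac1N\sum_j\Delta_s^j.
\]
Since $\E D_s\le2\beta(s)$, Lemma~\ref{lem:main}, Step~1 and \eqref{tail} give, after taking the maximum over $i$,
\[
\beta(t)\le\frac12\beta(t)+CR\Big(\eps+\int_0^t\beta(s)ds\Big)+Ce^{-R/K},\qquad t\le T,\ R\ge1.
\]
Replacing $R$ by $KR$, we deduce from Lemma~\ref{lem:osgood} that $\beta(T)\le C\eps^{\gamma_0}$, with $\gamma_0\in(0,1)$ independent of $N$.

{\it Step 3. Removing the stopping time.} On $\{\tau\le T\}$, right-continuity gives $M_k(\mu_\tau^N)\ge\kappa$. Since $x^k\le y^k+kx^{k-1}|x-y|$ for $x,y\ge0$, on this event
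\[
1\le\frac1N\sum_j(Z_j-\E Z_j)+\frac kN\sum_j\Delta_T^j\sup_{s\le T}|X_s^{N,j}|^{k-1}.
\]
The first term has $L^2$ norm at most $CN^{-1/2}$. For the second, the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments} give
\[
\E\Big[\Delta_T^j\sup_{s\le T}|X_s^{N,j}|^{k-1}\Big]\le\beta(T)^{1/2}\,\E\Big[\Delta_T^j\sup_{s\le T}|X_s^{N,j}|^{2k-2}\Big]^{1/2}\le C\beta(T)^{1/2}.
\]
Hence $\PP(\tau\le T)\le C\eps^{\gamma_0/2}$. By the Cauchy--Schwarz inequality again, for all $i\le N$,
\begin{equation}\label{rate}
\|X^{N,i}-\bar X^i\|_T\le\beta(T)+C\,\PP(\tau\le T)^{1/2}\le C\eps^{\gamma_0/4}.
\end{equation}

{\it Step 4. General initial couplings.} Adjoin independent uniform variables to $\mathcal F_0$. Use them to construct $\tilde X_0^1,\dots,\tilde X_0^N$ such that the pairs $(X_0^{N,i},\tilde X_0^i)$ are i.i.d.\ with the law of $(X_0^{N,1},\bar X_0^1)$. The corresponding solutions $\tilde X^i$ of \eqref{limit} are i.i.d.\ with law $\cL(\bar X^1)$, and \eqref{rate} holds for them. This proves the weak convergence. Moreover $\E|\tilde X_0^1-\bar X_0^1|\le2\eps_0^N$, so Proposition~\ref{prop:stab} gives $\|\tilde X^1-\bar X^1\|_T\le C\eps^{\gamma_1}$ for some $\gamma_1>0$. The stated bound follows with $\gamma=\gamma_1\wedge(\gamma_0/4)$.
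\end{proof}

\section{Appendix}

\subsection{A case of Osgood's lemma}

\begin{lem}\label{lem:osgood}
Let $A\ge1$ and $\eps\ge0$. Let $\beta:[0,T]\to[0,A]$ be measurable, with
\[
\beta(t)\le AR\Big(\eps+\int_0^t\beta(s)ds\Big)+Ae^{-R}\qquad\text{for all }t\le T\text{ and }R\ge1.
\]
Then $\beta(T)\le C_A\,\eps^\gamma$, where $\gamma=e^{-2AT}/2$.
\end{lem}

\begin{proof}
We may assume $0<\eps\le1$: the case $\eps>1$ is trivial, and the case $\eps=0$ follows by letting $\eps\downarrow0$. Put $y(t)=\eps+\int_0^t\beta(s)ds$, $A'=e(1+AT)$ and $r(t)=\ln(A'/y(t))\ge1$. Choosing $R=r(t)$ gives $\beta\le2Ary$. Hence $r'=-\beta/y\ge-2Ar$ almost everywhere, and so $r(T)\ge e^{-2AT}r(0)\ge2\gamma\ln(1/\eps)$. Finally,
\[
\beta(T)\le2AA'r(T)e^{-r(T)}\le2AA'e^{-r(T)/2}\le2AA'\eps^\gamma.\qedhere
\]
\end{proof}

\subsection{Well-posedness of the particle system}\label{sec:particles}

This is the usual localization argument. Fix $N$, and replace each $X^{N,j}$ by $c_n(X^{N,j})$ in the coefficients of \eqref{particles}, including in $\mu^N$. The coefficients become bounded and globally Lipschitz on $\R^N$, the jump coefficients being viewed as maps into $L^1(\lambda)$. Let $J(X)$ be the integrated right-hand side of this truncated system. The computation in Lemma~\ref{lem:main} gives, for every stopping time $\tau$,
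\[
\E(J(X)-J(Y))^*_{t\wedge\tau}\le\frac12\E(X-Y)^*_{t\wedge\tau}+C_{n,N}\int_0^t\E(X-Y)^*_{s\wedge\tau}\,ds.
\]
With $\tau=\infty$, the contraction argument of Proposition~\ref{prop:exist} yields a strong solution $X^{(n)}$. By Gr\"onwall's lemma, any process that solves the truncated system up to $\tau$ agrees with $X^{(n)}$ up to $\tau$.

Let $\tau_n$ be the exit time of $X^{(n)}$ from $[-n,n]^N$. The truncation has no effect up to and including the exit time. So $X^{(n+1)}$, and likewise any solution of \eqref{particles}, agrees with $X^{(n)}$ up to $\tau_n$. The proof of Lemma~\ref{lem:moments}, with $p=2$ and stopped at $\tau_n$, gives $\PP(\tau_n\le T)\le CN/n^2$. Thus $\tau_n\uparrow\infty$ almost surely, and the processes $X^{(n)}$ patch together into the unique strong solution of \eqref{particles}.

\end{document}
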